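\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Almost central involutions in split extensions of Coxeter groups: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Nuida determined the involutions with centralizer of finite index in the semidirect product of a Coxeter group of any rank and a group acting by graph automorphisms.
We give a short proof of his theorem.
Such an involution lies in a finite normal subgroup, and the theorem is read off from the sum of the elements of that subgroup acting on the geometric representation.
The proof uses only the first properties of root systems, and applies to all elements of finite order.
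\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system, with no restriction on its rank, and let a group $G$ act on $W$ through automorphisms of the Coxeter graph.
An element of a group is called \emph{almost central} if its centralizer has finite index.
Koji Nuida \cite{Nui} described all almost central involutions of $W \rtimes G$ (Theorem \ref{thm:main} below), and applied the description to the isomorphism problem of Coxeter groups.
The purpose of this paper is to give a short and elementary proof of that theorem in its full generality.

The proof in \cite{Nui} studies the subgroups of $W$ fixed by graph automorphisms.
It depends on Daan Krammer's theory of essential elements \cite{Kra}, on the theorem of Steinberg that these subgroups are Coxeter groups, on Richardson's description of involutions, and on the lists of affine and compact hyperbolic Coxeter groups, which are examined case by case.
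We know of no other proof of the full theorem in the literature, but there are closely related results in finite rank.
Luis Paris \cite[Proposition 4.3]{Par} showed that, in an infinite irreducible Coxeter group, the normalizer of a nontrivial finite subgroup has infinite index; see also Dongwen Qi \cite[Theorem 1.4]{Qi}.
Paris and Olga Varghese \cite[Theorems 3.4 and 4.8]{Par-Var} determined the finite normal subgroups of $W$ and of $\mathrm{Aut}\,W$.
These results rest on parabolic closures and on the theorem of Tits that every finite subgroup lies in a finite parabolic subgroup.

None of the above results is used here.
By a classical lemma of Dietzmann, whose short proof we include, an almost central involution lies in a finite normal subgroup $N$ of $W \rtimes G$.
The operator $\sum_{n \in N}n$ on the geometric representation commutes with $W \rtimes G$, so each simple root is either annihilated by it or fixed by $N$.
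It annihilates only finitely many roots, since each of them has its sign changed by an element of $N$.
Hence $N$ acts trivially outside a finite direct factor of $W$ (Proposition \ref{prop:key}), and the theorem follows.
The argument does not distinguish finite from infinite rank, irreducible from reducible groups, or elements of $W$ from graph automorphisms.

The individual devices are classical.
Dietzmann's lemma is applied to finite normal subgroups in \cite[Section 3]{Par-Var} as well.
Summing over a finite group is the device of Maschke's theorem.
Steps 1 and 2 of Section \ref{sec:finitenormal} adapt the usual treatment of commuting endomorphisms and invariant subspaces of the geometric representation \cite[Section 6.3]{Hum}.
Roots whose orbit under a cyclic group has sum zero occur in Krammer's definition of critical roots \cite{Kra}.
Our contribution is to combine these devices into the proof of Proposition \ref{prop:key}, and to derive Nuida's theorem from it.

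Section \ref{sec:preliminaries} collects the facts we need.
Section \ref{sec:main} states the theorem, its extension to elements of finite order, and an application to fixed-point subgroups.
Finite normal subgroups are treated in Section \ref{sec:finitenormal}, and the proof is completed in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{On abstract groups}

An element is almost central precisely when its conjugacy class is finite.
In particular, a product of two almost central elements is almost central.
The next lemma is well known; see \cite[14.5.7]{Rob}.

\begin{lem}[Dietzmann]
\label{lem:Dietzmann}
In any group, an almost central element of finite order lies in a finite normal subgroup.
\end{lem}
\begin{proof}
Let $m$ be the order of the element and $C$ its conjugacy class.
Every element of the normal subgroup $\langle C \rangle$ is a product of members of $C$; consider a shortest such product.
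The identity $zy=y(y^{-1}zy)$ moves a factor $y$ to the left, keeping all factors in $C$ and their number unchanged.
If some $y$ occurred $m$ times, we could move these occurrences to the front, starting with the leftmost, and cancel $y^m$.
So the product has at most $(m-1)|C|$ factors, and $\langle C \rangle$ is finite.
\end{proof}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and write $m_{s,t}$ for the order of $st$, where $s,t \in S$.
In the Coxeter graph $\Gamma$, two vertices $s,t \in S$ are adjacent, by an edge labelled $m_{s,t}$, when $m_{s,t} \geq 3$.
Put $W_I=\langle I \rangle$ for $I \subseteq S$.
The subgroups $W_I$ with $I$ a connected component of $\Gamma$ are the \emph{irreducible components} of $W$, and $W$ is their restricted direct product.

Let $V$ be the real vector space with basis $\{\alpha_s \mid s \in S\}$ and symmetric bilinear form $\langle \alpha_s,\alpha_t \rangle=-\cos(\pi/m_{s,t})$, where $\pi/\infty=0$.
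The group $W$ acts on $V$ by
\begin{equation}
\label{eq:reflection}
s \cdot v=v-2\langle \alpha_s,v \rangle \alpha_s \quad (s \in S,\ v \in V).
\end{equation}
The vectors $w \cdot \alpha_s$ ($w \in W$, $s \in S$) form the set $\Phi$ of \emph{roots}.
Let $\Phi^+$ be the set of roots with nonnegative coefficients, let $\Phi^-=-\Phi^+$, and put $\Phi[w]=\{\gamma \in \Phi^+ \mid w \cdot \gamma \in \Phi^-\}$.
We quote two standard facts \cite[Sections 5.4 and 5.6]{Hum}:
\begin{equation}
\label{eq:standard}
\Phi=\Phi^+ \sqcup \Phi^-, \qquad |\Phi[w]|=\ell(w) \textrm{ for all } w \in W.
\end{equation}
They hold in any rank, because $\Phi$ is the directed union of the root systems of the Coxeter systems $(W_I,I)$ with $I$ finite.
By (\ref{eq:standard}),
\begin{equation}
\label{eq:identity}
\textrm{if } w \in W \textrm{ and } w \cdot \alpha_s \in \Phi^+ \textrm{ for all } s \in S, \textrm{ then } w=1.
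\end{equation}
Also, if $J \subseteq S$ is a union of connected components of $\Gamma$, then $W=W_J \times W_{S \smallsetminus J}$, and (\ref{eq:reflection}) shows that
\begin{equation}
\label{eq:factor}
W_J \textrm{ fixes } \alpha_s \textrm{ for } s \notin J, \quad \textrm{and} \quad W_{S \smallsetminus J} \textrm{ fixes } \alpha_s \textrm{ for } s \in J.
\end{equation}

From now on, $G$ is a group with a homomorphism $\rho:G \to \mathrm{Aut}\,\Gamma$, $g \mapsto \rho_g$, not necessarily injective.
Each $\rho_g$ extends to an automorphism of $W$, and we put $E=W \rtimes G$, so that $gsg^{-1}=\rho_g(s)$.
In the notation $wg \in E$ it is understood that $w \in W$ and $g \in G$.
Let $G$ act on $V$ by $g \cdot \alpha_s=\alpha_{\rho_g(s)}$.
This preserves the form, so by (\ref{eq:reflection}) the actions of $W$ and $G$ combine into an action of $E$.
Since $G$ preserves $\Phi$ and $\Phi^+$, we may define $\Phi[x]$ for $x \in E$ as above, and $\Phi[wg]=g^{-1} \cdot \Phi[w]$.
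Therefore
\begin{equation}
\label{eq:finiteinversion}
\Phi[x] \textrm{ is finite for every } x \in E.
\end{equation}

\section{The main theorem and an application}
\label{sec:main}

\subsection{Main theorem}

The group $G$ permutes the finite irreducible components of $W$.
Let $\mathcal{O}_\rho$ be the set of those whose $G$-orbit is finite, and $W(\mathcal{O}_\rho)$ their product, which is normal in $E$.
Call $\tau \in \mathrm{Aut}\,\Gamma$ \emph{small} if it is the identity on every irreducible component of $W$, with the exception of finitely many finite ones.
Let $G_\rho$ be the set of involutions $h \in G$ such that $h$ is almost central in $G$ and $\rho_h$ is small.

\begin{thm}[Nuida {\cite[Theorem 3.1]{Nui}}]
\label{thm:main}
For any $(W,S)$, $G$ and $\rho$, the following hold.
\begin{enumerate}
\item An involution $wg \in E$ is almost central in $E$ if and only if $w \in W(\mathcal{O}_\rho)$ and $g \in G_\rho \cup \{1\}$.
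\item The almost central involutions of $E$ generate $W(\mathcal{O}_\rho) \rtimes \langle G_\rho \rangle$.
\end{enumerate}
\end{thm}

We shall obtain it from the following statement, which costs no extra work.

\begin{thm}
\label{thm:torsion}
An element $wg \in E$ of finite order is almost central in $E$ if and only if $w \in W(\mathcal{O}_\rho)$, $g$ is almost central in $G$, and $\rho_g$ is small.
\end{thm}

The assumption on the order cannot be dropped, as the translations in the infinite dihedral group show.
Both theorems are proved in Section \ref{sec:proof}.

\subsection{Application to fixed-point subgroups}

For $\tau \in \mathrm{Aut}\,\Gamma$, put $W^\tau=\{w \in W \mid \tau(w)=w\}$.
The next result is a principal ingredient of the proof in \cite{Nui}, and is the place where the case analysis occurs.
Here it is a consequence, and it is not used later.

\begin{cor}[Nuida {\cite[Theorem 5.1]{Nui}}]
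The index $[W:W^\tau]$ is finite if and only if $\tau$ is small.
\end{cor}
\begin{proof}
If $\tau$ is small, then $W^\tau$ contains a direct factor of $W$ of finite index.
Conversely, let $[W:W^\tau]<\infty$.
Then $\tau(u)u^{-1}$ takes finitely many values for $u \in W$.
If $s \in S$ and $\tau(s) \neq s$, then $\alpha_s \in \Phi[\tau(s)s]$ by (\ref{eq:reflection}).
By (\ref{eq:standard}), $\tau$ therefore moves only finitely many generators, so it has finite order.
It is almost central in $W \rtimes \langle \tau \rangle$, and hence small by Theorem \ref{thm:torsion}.
\end{proof}

\section{On finite normal subgroups}
\label{sec:finitenormal}

\begin{prop}
\label{prop:key}
Let $N$ be a finite normal subgroup of $E$.
Then there is a $G$-invariant union $J \subseteq S$ of connected components of $\Gamma$ such that $W_J$ is finite and, for every $wg \in N$, we have $w \in W_J$ and $\rho_g(s)=s$ for all $s \notin J$.
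\end{prop}
\begin{proof}
Define a linear map $p:V \to V$ and a subset $J \subseteq S$ by
\[
p(v)=\sum_{n \in N}n \cdot v, \qquad J=\{s \in S \mid p(\alpha_s)=0\}.
\]
Every vector $p(v)$ is fixed by $N$.
Since $N$ is normal, $p$ commutes with the action of $E$, and so $\ker p$ is $E$-invariant.
\medskip

\noindent
\textbf{Step 1: $N$ fixes $\alpha_s$ for every $s \notin J$.}
\medskip

We have $s \cdot p(\alpha_s)=p(s \cdot \alpha_s)=-p(\alpha_s)$, so $p(\alpha_s)$ is a multiple of $\alpha_s$ by (\ref{eq:reflection}).
This multiple is nonzero and is fixed by $N$.
\medskip

\noindent
\textbf{Step 2: $J$ is a $G$-invariant union of connected components of $\Gamma$.}
\medskip

The set $J$ is $G$-invariant because $\ker p$ is.
If $s \in J$ and $t$ is adjacent to $s$, then $\ker p$ contains $t \cdot \alpha_s-\alpha_s$, a nonzero multiple of $\alpha_t$.
Thus $t \in J$.
\medskip

\noindent
\textbf{Step 3: $W_J$ is finite.}
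\medskip

Let $\gamma \in \Phi^+ \cap \ker p$.
The roots $n \cdot \gamma$ ($n \in N$) have sum zero, so one of them is negative; that is, $\gamma \in \bigcup_{n \in N}\Phi[n]$.
Hence $\Phi \cap \ker p$ is finite by (\ref{eq:finiteinversion}).
The group $W_J$ permutes this set, which contains $\alpha_s$ for all $s \in J$.
It does so faithfully, by (\ref{eq:factor}) and (\ref{eq:identity}).
\medskip

\noindent
\textbf{Step 4: if $wg \in N$, then $w \in W_J$ and $\rho_g(s)=s$ for all $s \notin J$.}
\medskip

Write $w=w_1w_2$ with $w_1 \in W_J$ and $w_2 \in W_{S \smallsetminus J}$.
For $s \notin J$, Step 1 and (\ref{eq:factor}) give
\[
w_2 \cdot \alpha_{\rho_g(s)}=w_1^{-1}wg \cdot \alpha_s=w_1^{-1} \cdot \alpha_s=\alpha_s.
\]
As $\rho_g$ permutes $S \smallsetminus J$, and $w_2$ fixes $\alpha_t$ for $t \in J$, we see that $w_2 \cdot \alpha_t \in \Phi^+$ for all $t \in S$.
So $w_2=1$ by (\ref{eq:identity}), and the displayed equality becomes $\rho_g(s)=s$.
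\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\noindent
\textbf{Proof of Theorem \ref{thm:torsion}.}
Suppose that $wg$ has finite order and is almost central in $E$.
Its image $g$ under the surjection $E \to G$ is then almost central in $G$.
By Lemma \ref{lem:Dietzmann}, $wg$ lies in a finite normal subgroup of $E$; take $J$ as in Proposition \ref{prop:key}.
The group $W_J$ is the product of finitely many finite irreducible components, and $G$ permutes them, so they belong to $\mathcal{O}_\rho$.
Thus $w \in W_J \subseteq W(\mathcal{O}_\rho)$.
Moreover $\rho_g$ is small, since it fixes every generator outside $J$.

Conversely, suppose that the three conditions hold.
It suffices to show that $w$ and $g$ are each almost central in $E$.
The element $w$ lies in the product of the members of finitely many $G$-orbits in $\mathcal{O}_\rho$, and this product is a finite normal subgroup of $E$.
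Since $\rho_g$ is small, $g$ centralizes a direct factor of $W$ of finite index, so the set $X=\{ugu^{-1} \mid u \in W\}$ is finite.
The conjugacy class of $g$ in $E$ is the union of the sets $hXh^{-1}$ with $h \in G$.
Now $hXh^{-1}$ is the set of $W$-conjugates of $hgh^{-1}$, and $hgh^{-1}$ takes only finitely many values.
Hence this class is finite.\qed
\medskip

\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
If $wg$ is an involution, then $g^2=1$, so (1) is a special case of Theorem \ref{thm:torsion}.
By (1), every almost central involution lies in the subgroup $W(\mathcal{O}_\rho) \rtimes \langle G_\rho \rangle$.
This subgroup is generated by $S \cap W(\mathcal{O}_\rho)$ and $G_\rho$, which consist of almost central involutions of $E$, again by (1).
This proves (2).\qed

\begin{thebibliography}{9}
\bibitem{Hum}
J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
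\bibitem{Kra}
D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Ph.D.\ thesis, Universiteit Utrecht, 1994; Groups Geom.\ Dyn.\ \textbf{3} (2009), 71--171.
\bibitem{Nui}
K. Nuida, \emph{Almost central involutions in split extensions of Coxeter groups by graph automorphisms}, arXiv:math/0512210.
\bibitem{Par}
L. Paris, \emph{Irreducible Coxeter groups}, arXiv:math/0412214.
\bibitem{Par-Var}
L. Paris and O. Varghese, \emph{Narrow normal subgroups of Coxeter groups and of automorphism groups of Coxeter groups}, arXiv:2211.16906.
\bibitem{Qi}
D. Qi, \emph{On irreducible, infinite, non-affine Coxeter groups}, arXiv:math/0603670.
\bibitem{Rob}
D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.
\end{thebibliography}

\end{document}
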